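\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\SE}{{\rm SE}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Self-motions of redundant revolute arms]{The number of self-motions of redundant revolute arms}
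\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burdick's bound asserts that the inverse kinematics problem of a redundant revolute arm has at most 4 connected families of solutions for a prescribed position of the hand, and at most 16 for a prescribed pose. We disprove both statements for every redundant number of joints. For positions and four joints the true maximum is 6. For poses and seven joints it lies between 20 and 58, the general fibre being a curve of genus 57.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

An arm with $n$ revolute joints is a sequence of oriented lines $\Lambda_1,\dots,\Lambda_n\subset\bR^3$, called its axes. Let $\rho_j=\rho_j(\theta_j)$ be the rotation by the angle $\theta_j\in\bT:=\bR/2\pi\bZ$ about $\Lambda_j$. The pose of the hand, and the position of a point $p$ attached to it, are given by the mappings
\[
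F:\bT^n\to\SE(3),\quad F(\theta)=\rho_1\cdots\rho_n,
\qquad
f:\bT^n\to\bR^3,\quad f(\theta)=F(\theta)p .
\]
One speaks of a \emph{spatial} arm in the first case and of a \emph{regional} arm in the second. If all axes contain the origin, then $F$ maps to $\SO(3)$ and the arm is \emph{spherical}. Joint limits and collisions are ignored. An arm is \emph{redundant} if $n$ exceeds the dimension of the target, and the connected components of its regular fibres are then called \emph{self-motion manifolds}. Their number is the number of postures which cannot be deformed into one another while the hand stays in place.

Without redundancy, a regular fibre has at most 2, 4 or 16 points, according as the arm is spherical, regional or spatial. In 1989 Burdick \cite{Bu} stated that the same three numbers bound the number of self-motion manifolds, however many joints the arm has. This bound continues to be quoted in the literature on inverse kinematics and motion planning, see e.g. \cite{CSST}, \cite{CTAT}. We know of no complete proof of it and of no published counterexample.

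We decide here all three cases. The bound holds for spherical arms and fails for the other two classes, already when the fibres are curves. Counting the solutions with one joint frozen cannot settle the question, since small components of a fibre may lie over disjoint intervals of the frozen angle. We bound the number of components through the genus instead, and we obtain examples from fibres which can be described by square roots.

Let $N_3(n)$, respectively $N_6(n)$, be the largest number of connected components of a regular fibre of $f$, respectively of $F$, over all arms with $n$ joints.

\begin{theorem}\label{t:main}
Burdick's bound fails for regional arms with any number $n\ge4$ of joints and for spatial arms with any number $n\ge7$ of joints, each time on a non-empty open set of arms and target values. More precisely:
\begin{enumerate}
\item[(a)] $N_3(4)=6$,
\item[(b)] $20\le N_6(7)\le 58$,
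\item[(c)] the sequences $N_3(n)$ and $N_6(n)$ are non-decreasing, and
\[
2^{\lfloor n/2\rfloor}\le N_3(n)\le 3^{5n}\ \ (n\ge4),\qquad
2^{\lfloor (n-1)/2\rfloor}\le N_6(n)\le 3^{11n}\ \ (n\ge 7).
\]
\end{enumerate}
\end{theorem}

We do not determine the exact value of $N_6(7)$. The upper bound in (b) comes from the next result. In it the angles are allowed to be complex, and ``general'' means outside a proper algebraic subset.

\begin{theorem}\label{t:genus}
For a general spatial arm with seven joints, the general complex fibre of $F$ is a smooth irreducible curve of genus $57$ with $112$ points at infinity.
\end{theorem}

Such a fibre is the same thing as the configuration curve of a general closed linkage with seven revolute joints. By the Riemann--Hurwitz formula, the number of critical points of any joint angle on this curve is at most
\[
(2\cdot57-2)+2\cdot16=144 .
\]

Before the proofs, we recall in \S\ref{s:versus} the classical counts and examine what becomes of them for redundant arms. Throughout, $a_j$ is the unit direction of $\Lambda_j$ and $R_j$ is the linear part of $\rho_j$. The rotations about the coordinate axes $e_x,e_y,e_z$ are denoted by $R_x,R_y,R_z$.

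\section{Redundant versus non-redundant arms}\label{s:versus}

\subsection{The two postures of a wrist}
A spherical arm with three joints reaches a regular value in at most two ways, and redundancy does not change this. The statement belongs to the theory of spherical polygons, for which see \cite{KM}. We claim no novelty for it and include a proof for completeness.

\begin{proposition}\label{p:sph}
Every fibre of a spherical arm has at most two connected components.
\end{proposition}

\begin{proof}
Deleting one of two coinciding consecutive axes removes a circle factor from the fibre. We may thus assume that $a_{j+1}\ne\pm a_j$ for all $j$, and that $n\ge3$, since otherwise $F$ is injective. Fix $T\in\SO(3)$ and set $v_0=Ta_n$, $v_j=R_j^{-1}v_{j-1}$. The equation $F=T$ amounts to $v_{n-1}=a_n$, the angle $\theta_n$ being then determined. The fibre therefore maps, with connected fibres, onto the compact set $M$ of all $(v_1,\dots,v_{n-2})\in(S^2)^{n-2}$ such that
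\[
x_j:=\la v_{j-1},a_j\ra=\la v_j,a_j\ra,\qquad 1\le j\le n-1,
\]
where $v_{n-1}=a_n$. It is enough to count the components of $M$.

The numbers $x_1$ and $x_{n-1}$ are fixed. For $1\le j\le n-2$, the pair $(x_j,x_{j+1})$ belongs to a filled ellipse $\cE_j$, the image of $S^2$, which projects onto $[-1,1]$ in both coordinates. This pair determines $v_j$ up to a reflection, and the reflection fixes $v_j$ exactly over $\partial\cE_j$. Hence $M$ is a union of copies of the convex set
\[
K=\{x\mid (x_j,x_{j+1})\in\cE_j \mbox{ for } 1\le j\le n-2\},
\]
indexed by $n-2$ signs. Call $j$ \emph{slack} if $(x_j,x_{j+1})$ is interior to $\cE_j$ for all $x\in K$. Two copies which differ only in the $j$th sign meet unless $j$ is slack. It remains to show that, if $K\neq\emptyset$, at most one index is slack.

Suppose that $i<j$ are slack and let $x\in K$. Define $x'$ by changing only the coordinates $x_{i+1},\dots,x_j$: put $x'_{i+1}=1$ and choose the following ones successively so that $(x'_l,x'_{l+1})\in\cE_l$ for $i<l<j$. The segment $[x,x']$ satisfies all the conditions defining $K$ except possibly the $i$th and the $j$th, and $(x'_i,x'_{i+1})$ is not interior to $\cE_i$. The first point of the segment at which one of these two conditions ceases to be strict belongs to $K$, a contradiction.
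\end{proof}

\subsection{Pieper's quartic}\label{ss:pieper}
The following is due to Pieper \cite{Pi}: \emph{a regional arm with three joints reaches a regular value in at most four ways.} His method eliminates the rotation about an axis by passing to the height along this axis and to the squared distance from one of its points. We use the same two functions in \S\ref{ss:first}, where a fourth joint raises the maximum from 4 to 6.

Pieper also observed that position and orientation separate when the last three axes have a common point $w$. Let us state this for $n=7$. Assume that $R_6a_7\ne\pm a_5$ for all real $\theta_6$, and let $T\in\SE(3)$ have linear part $R_T$. Away from the values $\pm1$, the function $R\mapsto\la a_5,Ra_7\ra$ on $\SO(3)$ is a principal bundle for the action $R\mapsto R_5RR_7$ of $\bT^2$. Therefore $F=T$ is equivalent to
\begin{equation}\label{eq:wrist}
\rho_2\rho_3\rho_4w=\rho_1^{-1}Tw,\qquad
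\la a_5,R_6a_7\ra=\la R_2R_3R_4a_5,\,R_1^{-1}R_Ta_7\ra,
\end{equation}
together with two equations expressing $\theta_5$ and $\theta_7$ in terms of the other angles. A solution is a regular point of $F$ if and only if the four scalar equations \eqref{eq:wrist} have independent differentials there. The same holds for complex angles, as long as $\la a_5,R_6a_7\ra\neq\pm1$.

\subsection{The sixteen solutions}
For spatial arms we rely on the following classical result.

\begin{theorem}[\cite{Pr}, \cite{LL}, \cite{RR}]\label{t:16}
For a general spatial arm with six joints and a general $T$, the equation $F=T$ has exactly $16$ solutions in $(\bC/2\pi\bZ)^6$.
\end{theorem}

Non-degenerate solutions survive perturbations. Hence there are at most 16 of them for every arm with six joints and every $T$, real or complex. An arm with 16 real solutions was found in \cite{MD}. Theorem \ref{t:16} gives the degree of a joint angle on the fibre of a general arm with seven joints, but not the genus of this fibre. For comparison, the configuration curve of a movable closed linkage with six revolute joints has genus at most five \cite{HLSS}.

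\subsection{Configurations of maximal reach}
Borcea and Streinu \cite[\S1.5]{BS} showed that a chain whose consecutive axes meet attains its maximal reach in $2^\mu$ configurations, where $\mu$ is the number of so-called fold points. The next example applies their doubling phenomenon to a nearby regular fibre. It refutes Burdick's bound for long arms, though not for the curves of Theorem \ref{t:main}(a) and (b).

\begin{example}\label{e:long}
Let $m\ge2$. For $1\le i\le m$, let $\Lambda_{2i-1}$ and $\Lambda_{2i}$ pass through $(i-1)e_z$ with directions $e_x$ and $e_y$, and let $p=me_z$. Then $f=u_1+\dots+u_m$, where $u_i=R_1\cdots R_{2i}e_z$. Put $u_0=e_z$. The mapping
\[
(\varphi,\psi)\mapsto R_x(\varphi)R_y(\psi)e_z=(\sin\psi,\,-\sin\varphi\cos\psi,\,\cos\varphi\cos\psi)
\]
is a trivial double covering over the open upper hemisphere, its sheets being distinguished by the sign of $\cos\psi$. By induction, $\theta\mapsto(u_1,\dots,u_m)$ is a trivial covering with $2^m$ sheets over the open subset of $(S^2)^m$ where $\la u_{i-1},u_i\ra>0$ for all $i$.

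Consider $Y=\{u_1+\dots+u_m=(m-\frac14)e_z\}\subset(S^2)^m$, which is non-empty since $m\geq 2$. On $Y$ we have $\la u_i,e_z\ra\ge\frac34>\frac1{\sqrt2}$, so $Y$ lies in the above open set. The $u_i$ are not all parallel at any point of $Y$, so their sum is a submersion there. Thus $(m-\frac14)e_z$ is a regular value of $f$ whose fibre has at least $2^m$ components.

Now add three axes through $p$ with directions $e_x,e_y,e_z$, and let $T$ be the translation by $-\frac14e_z$. The first two of the new angles must satisfy $R_1\cdots R_{2m+2}e_z=e_z$, which gives one more trivial double covering, and the third is then determined. So $T$ is a regular value of a spatial arm with $2m+3$ joints, and its fibre has at least $2^{m+1}$ components.
\end{example}

\section{The real components}\label{s:real}

\subsection{Persistence and counting}
We need the following local form of Ehresmann's theorem.

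\begin{lemma}\label{l:persist}
Let $\Phi_t:M\to\bR^d$, $t\in\bR^m$, be a smooth family of mappings on a manifold, and let $K\subset\Phi_0^{-1}(0)$ be a compact set of regular points of $\Phi_0$. For small $t$ there is a diffeomorphism of a fixed neighbourhood of $K$ in $\Phi_0^{-1}(0)$ onto an open set of regular points in $\Phi_t^{-1}(0)$, which depends continuously on $t$ and is the identity for $t=0$. If $M$ is compact and $K=\Phi_0^{-1}(0)$, its image is all of $\Phi_t^{-1}(0)$.
\end{lemma}

\begin{proof}
Near $K\times\{0\}$ the set $Z=\{(x,t)\mid\Phi_t(x)=0\}$ is a manifold and its projection to $\bR^m$ is a submersion. Lift the coordinate vector fields of $\bR^m$ and compose their flows, which exist for a uniform time near $K$. This gives a product neighbourhood of $K\times\{0\}$ in $Z$. Under the last hypothesis, it contains all points of $Z$ with small $t$.
\end{proof}

\begin{remark}\label{r:persist}
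The lemma applies to our fibres, with the arm and the target value as parameters. The number of components of a regular fibre is thus unchanged by small perturbations. In particular, upper bounds need only be proved for general arms and values. For a lower bound it is enough to find, in any fibre, the required number of components consisting of regular points. Indeed, these are closed manifolds, they persist as components of all nearby fibres, and some nearby fibre is regular by Sard's theorem.
\end{remark}

Both of our examples of curves reduce to a system
\begin{equation}\label{eq:two}
\cos\varphi_1=h_1(\theta),\qquad\cos\varphi_2=h_2(\theta),\qquad(\theta,\varphi_1,\varphi_2)\in\bT^3 .
\end{equation}

\begin{definition}\label{d:arc}
A closed arc $I\subset\bT$ is \emph{admissible} if $h_1,h_2$ are smooth near $I$, if $|h_1|,|h_2|<1$ in its interior, and if at each end exactly one $h_i$ equals $\pm1$ and has non-zero derivative. We say that this end has \emph{type} $i$. The arc is \emph{pure} if its two ends have the same type, and \emph{mixed} otherwise.
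\end{definition}

\begin{lemma}\label{l:count}
Over an admissible arc the equations \eqref{eq:two} have independent differentials. Their solutions form two circles over a pure arc and one circle over a mixed arc, and these circles are components of the solution set.
\end{lemma}

\begin{proof}
In the interior of $I$ one may solve for $\varphi_1,\varphi_2$. At an end of type 1 one may solve for $\theta,\varphi_2$, and similarly for type 2. There are no solutions just beyond the ends. Over $I$ there are four sheets, labelled by the signs of $\sin\varphi_1$ and $\sin\varphi_2$, and at an end of type $i$ the sheets which differ only in the $i$th sign are joined. This produces two cycles of length two if the types agree, and one cycle of length four if they do not.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}, first part}\label{ss:first}
We prove (a) and (c), beginning with an arm which has six self-motion circles.

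Let $\Lambda_2$ be the $y$-axis and $\Lambda_3$ the $z$-axis. Let $\Lambda_1$ and $\Lambda_4$ have direction $e_y$ and pass through $(0,0,12)$ and $(5,0,12)$ respectively. Take $p=(12,0,12)$ and the value $q=(0,1,18)$. Then $\rho_4p=(r,0,\zeta)$, where
\[
r=5+7\cos\theta_4,\qquad\zeta=12-7\sin\theta_4 .
\]
The equation $f=q$ says that $\rho_2$ sends the point $(r\cos\theta_3,r\sin\theta_3,\zeta)$ to the point $\rho_1^{-1}q=(-6\sin\theta_1,1,12+6\cos\theta_1)$. The squared distance from the latter to $\Lambda_2$ is $180+144\cos\theta_1>0$. In cylindrical coordinates about $\Lambda_2$, one of the three equations determines $\theta_2$ and the other two become
\[
\sin\theta_3=h_1:=\frac1r,\qquad\cos\theta_1=h_2:=\frac{r^2+\zeta^2-181}{144}.
\]
This is a system \eqref{eq:two} over the circle of $\theta_4$. It is solvable when $|r|\ge1$ and $37\le r^2+\zeta^2\le325$.

The function $r$ has extreme values $-2$ and $12$. The function $r^2+\zeta^2$ has only two critical points: the minimum $36$, where $r=30/13$, and the maximum $400$, where $r=100/13$. It is therefore monotone on the arc $r\le1$. Its values $1+(12\pm\sqrt{33})^2$ at the ends of this arc lie strictly between 37 and 325, because $\sqrt{33}<6$. Consequently the set $|h_2|\ge1$ consists of two disjoint arcs inside $\{r>1\}$. Thus $\{r\le-1\}$ is a pure admissible arc, and $\{r\ge1\}$ contains three admissible arcs, which are in turn mixed, pure and mixed. By Lemma \ref{l:count}, the fibre is regular and has $2+1+2+1=6$ components.

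Let us show that $N_3(4)\le6$. By Remark \ref{r:persist} we may assume that $\Lambda_3,\Lambda_4$ are skew, that $p\notin\Lambda_4$, and that the circle described by $\rho_4p$ misses $\Lambda_3$. We assume the same for $\Lambda_2,\Lambda_1$ and the regular value $q$. Choose $o\in\Lambda_3$ and put
\[
\pi(X)=\bigl(\la X-o,a_3\ra,\ \|X-o\|^2\bigr),\qquad X\in\bR^3 .
\]
Off $\Lambda_3$ this is a submersion whose fibres are the orbits of $\rho_3$. The point $\pi(\rho_4p)$ is an affine function of $(\cos\theta_4,\sin\theta_4)$, which is invertible because the two axes are skew. It therefore describes an ellipse $Q=0$. It follows that $(\theta_3,\theta_4)\mapsto\rho_3\rho_4p$ is an embedding onto the surface $S'=\{Q\circ\pi=0\}$, along which $d(Q\circ\pi)\ne0$. In the same way, $(\theta_1,\theta_2)\mapsto\rho_2^{-1}\rho_1^{-1}q$ is an embedding onto a surface $S''$ of the same kind. The fibre $f^{-1}(q)$ is identified with $S'\cap S''$, and this intersection is transversal since $q$ is a regular value.

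The mapping $X\mapsto[1:X:\|X\|^2]$ identifies $\bR^3$ with a smooth quadric of $\bR\bP^4$ minus the point $[0:0:0:0:1]$. Both components of $\pi$ are linear in $1,X,\|X\|^2$. Hence $S'$ and $S''$ are cut out by two further quadrics. These miss the removed point, as an ellipse has no real points at infinity. Our fibre is thus a transversal intersection of three quadrics in $\bR\bP^4$. After a small perturbation of the quadrics, which preserves the number of components, the complex intersection is smooth too. It is then a connected curve of genus 5. By Harnack's inequality (see e.g. \cite{GH}), the real locus of a smooth connected projective curve of genus $g$ has at most $g+1$ components. This proves (a).

We pass to (c). Repeating the last axis replaces a regular fibre by its product with a circle, so both sequences are non-decreasing. The lower bounds then follow from Example \ref{e:long}. For the upper bounds, take as unknowns the $\cos\theta_j$, the $\sin\theta_j$ and the points $\rho_{j}\cdots\rho_np$ for $2\le j\le n$. A fibre of $f$ becomes an algebraic set given by equations of degree at most 2 in $k\le5n$ real variables. By Milnor's theorem \cite{Mi}, such a set has at most $2\cdot3^{k-1}$ components. For $F$ we do the same with three non-collinear points in place of $p$, and then $k\le11n$. \qed

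\subsection{Twenty circles}\label{ss:twenty}
We fix
\[
k=\tfrac{\sqrt3}{2},\quad s=\tfrac38,\quad\ell=\cos4^\circ,\quad
d=(\cos54^\circ,\sin54^\circ,0),\quad d'=e_z\times d,
\]
and consider the following arm, depending on a small $t>0$:
\begin{itemize}
\item $\Lambda_1$ is the $x$-axis;
\item $\Lambda_2$ and $\Lambda_3$ have direction $e_z$ and pass through $-d/t$ and $-d/t+\ell d'$;
\item $\Lambda_4$ passes through the origin with direction $R_x(t)e_z$;
\item $\Lambda_5,\Lambda_6,\Lambda_7$ pass through $w=e_x$, with directions $a_5=e_x$, $a_6=e_y$ and $a_7=se_x+\sqrt{1-s^2}\,e_y$.
\end{itemize}
Let $T$ be any motion such that $Tw=(k\sin t)e_z$ and $R_Ta_7=e_z$.

\begin{proposition}\label{p:twenty}
For all small enough $t>0$:
\begin{enumerate}
\item[(a)] the fibre $F^{-1}(T)$ has at least $20$ components consisting of regular points,
\item[(b)] the complex fibre over $T$ contains a connected set of regular points, on which lie $16$ non-degenerate solutions of $F=T$, $\theta_6=\pi/2$.
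\end{enumerate}
\end{proposition}

\begin{proof}
Since $\la a_5,R_6a_7\ra=s\cos\theta_6$, we may use the equations \eqref{eq:wrist}. Set
\[
u:=R_1^{-1}e_z=(0,\sin\theta_1,\cos\theta_1),\quad
v:=R_4e_x=(\cos\theta_4,\,\cos t\sin\theta_4,\,\sin t\sin\theta_4).
\]
We replace $\theta_2$ by the variable $\tau$ defined by $\theta_2+\theta_3=t\tau$. The motion $\rho_2(-\theta_3)\rho_3(\theta_3)$ is the translation by $b:=\ell\sin\theta_3\,d+\ell(\cos\theta_3-1)d'$. Hence \eqref{eq:wrist} reads
\[
R_z(t\tau)(v+b)+\frac{R_z(t\tau)d-d}{t}=(k\sin t)\,u,\qquad
s\cos\theta_6=\la R_z(t\tau)v,u\ra .
\]
Divide the vertical component of the first equation by $\sin t$. We get four scalar equations in $(\theta_1,\theta_3,\theta_4,\theta_6,\tau)$ which extend analytically to $t=0$, where the fraction takes the value $\tau d'$. For $t=0$ the component along $d'$ only determines $\tau$, and the remaining equations are equivalent to
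\begin{equation}\label{eq:limit}
\sin\theta_4=\frac{\sqrt3}{2}\cos\theta_1,\quad
\sin\theta_3=-\frac{\cos(\theta_4-54^\circ)}{\cos4^\circ},\quad
\cos\theta_6=\frac{2}{\sqrt3}\sin2\theta_1 .
\end{equation}
By Lemma \ref{l:persist} and the implicit function theorem, it suffices to prove (a) and (b) for the system \eqref{eq:limit}. Note that for small $t>0$ the passage from $\tau$ back to $\theta_2$ is injective on any given bounded set.

(a) On the real solutions we have $|\cos\theta_4|\ge\frac12$. The involution
\[
(\theta_1,\theta_3,\theta_4,\theta_6)\mapsto(\theta_1+\pi,-\theta_3,\theta_4+\pi,\theta_6)
\]
preserves \eqref{eq:limit} and reverses the sign of $\cos\theta_4$. So we need to find ten circles with $\cos\theta_4>0$. There $\theta_4\in[-60^\circ,60^\circ]$ is a smooth even function of $\theta_1$, with negative derivative for $0<\theta_1<\pi$. The last two equations of \eqref{eq:limit} form a system \eqref{eq:two} over the circle of $\theta_1$; let $h_1$ and $h_2$ be their right-hand sides.

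The condition $|h_2|\le1$ defines the four arcs $|\theta_1-j\cdot90^\circ|\le30^\circ$, $0\le j\le3$, and $h_2'\neq0$ at their ends. We have $|h_1|\ge1$ exactly when $50^\circ\le\theta_4\le58^\circ$. Now $\theta_4=60^\circ$ at $\theta_1=0$, while $\sin\theta_4=\frac34<\sin50^\circ$ at $\theta_1=30^\circ$. Hence the set $|h_1|\ge1$ has the form $\sigma\le|\theta_1|\le\sigma'$ with $0<\sigma<\sigma'<30^\circ$, and $h_1'\ne0$ at its ends. The admissible arcs are therefore the three pure arcs with $j=1,2,3$, the pure arc $|\theta_1|\le\sigma$, and the two mixed arcs $\sigma'\le|\theta_1|\le30^\circ$. Lemma \ref{l:count} gives $4\cdot2+2=10$ circles.

(b) For $\theta_6=\pi/2$ we get the four values $\theta_1=j\cdot90^\circ$, each with two values of $\theta_4$ and then two values of $\theta_3$. These 16 solutions are non-degenerate, since $\cos2\theta_1$, $\cos\theta_4$ and $\cos\theta_3$ do not vanish at them.

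The complex curve \eqref{eq:limit} is obtained from $\bC^*\ni e^{i\theta_1}$ by extracting successively the square roots of $1-\frac34\cos^2\theta_1$, of $1-h_1^2$ and of $1-h_2^2$. Each of these functions has a simple zero on the preceding curve, namely where $\cos\theta_1=2/\sqrt3$, at an end of type 1, and at an end of type 2. So the curve is irreducible. It stays connected after removing the finitely many points which are not regular or which satisfy $s\cos\theta_6=\pm1$. In what remains we choose a compact connected set containing neighbourhoods of the 16 solutions, and apply Lemma \ref{l:persist} to it.
\end{proof}

\section{The points at infinity}\label{s:infinity}

We now study the complex fibre of an arm with seven joints. Let $\bD=\bC[\e]/(\e^2)$ be the ring of dual numbers. The adjoint representation identifies $\PGL_2(\bC)$ with $\SO(3,\bC)$, and hence identifies
\[
G:=\PGL_2(\bD)=\PGL_2(\bC)\ltimes\mathfrak{pgl}_2(\bC)
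\]
with the complexification of $\SE(3)$. This is the classical description of motions by dual quaternions. We may arrange that $R_z(\theta)$ corresponds to $D(z):={\rm diag}(z,1)$, where $z=e^{i\theta}$. Each $\rho_j$ is conjugate to $D(z_j)$ by a fixed motion, so $F=T$ takes the form
\begin{equation}\label{eq:loop}
P(z):=D(z_1)A_1D(z_2)A_2\cdots D(z_7)A_7=1 .
\end{equation}
Every $A=(A_1,\dots,A_7)\in\SE(3)^7$ arises from some arm and some $T$, and these $A$ are Zariski dense in $G^7$. For $A\in G^7$ let $C_A\subset(\bC^*)^7$ be the solution set of \eqref{eq:loop}.

\begin{remark}\label{r:sym}
The family of equations \eqref{eq:loop} is preserved by cyclic permutations of the indices. It is also preserved by each substitution $z_j\mapsto1/z_j$, since $D(1/z)$ is conjugate to $D(z)$ by a constant element of $G$. These operations act on $A$ by automorphisms of the variety $G^7$.
\end{remark}

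\begin{lemma}\label{l:irr}
For general $A$, the element $1\in G$ is a regular value of $P$, the curve $C_A$ is irreducible, and each $z_j$ is a non-constant function of degree at most $16$ on it.
\end{lemma}

\begin{proof}
The first claim follows from Sard's theorem, by varying $A_7$. The variety of all solutions $(z,A)$ is isomorphic to $(\bC^*)^7\times G^6$, so it is irreducible of dimension 43. Let $\Sigma_j$ be its subset where the derivatives of $P$ in the six variables other than $z_j$ are dependent. By Proposition \ref{p:twenty}(b) and Remark \ref{r:sym}, this is a proper closed subset. Then $\dim\Sigma_j\le42=\dim G^7$, and $\Sigma_j$ meets the general $C_A$ in a finite set. Hence $z_j$ is non-constant on every component of $C_A$. Fixing a general value of $z_j$ leaves a problem with six joints whose solutions are all non-degenerate. By Theorem \ref{t:16}, the degrees of $z_j$ on the components add up to at most 16.

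By Lemma \ref{l:persist}, the property in Proposition \ref{p:twenty}(b) holds for all $A$ in a non-empty Euclidean open subset of $G^7$. For general $A$ in this subset, $z_6$ already has degree 16 on one irreducible component of $C_A$, so there is no other. Finally, the number of irreducible components is constant on a dense Zariski open subset of $G^7$.
\end{proof}

Let $\overline C_A$ be the smooth completion of $C_A$. Since $C_A$ is closed in $(\bC^*)^7$, every point of $\overline C_A\setminus C_A$ is a zero or a pole of some $z_j$. Such points were introduced into the study of linkages, under the name of \emph{bonds}, in \cite{HSS}.

The curve $C_A$ carries a natural algebraic 1-form $\omega$ without zeros or poles. To define it, fix a volume element $\Omega$ on the tangent space $T_1G$ and require that, at the points of $C_A$,
\begin{equation}\label{eq:omega}
\omega\wedge P^*\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_7}{z_7}.
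\end{equation}
We shall read the genus from the orders of $\omega$ at the bonds.

\begin{lemma}\label{l:bonds}
For general $A$ there are four distinct points of $\overline C_A$ at which $z_1$ and $z_4$ have simple zeros, the other $z_j$ are finite and non-zero, and $\omega$ has a simple zero.
\end{lemma}

\begin{proof}
Write $P=MB'$, where $M=D(z_1)BD(z_4)$ and
\[
B=A_1D(z_2)A_2D(z_3)A_3,\qquad B'=A_4D(z_5)A_5D(z_6)A_6D(z_7)A_7 .
\]
On the open set of matrices $(m_{ij})\in G$ with $m_{12}$ invertible we use the $\bD$-valued coordinates
\[
\alpha=m_{11}/m_{12},\qquad\beta=m_{22}/m_{12},\qquad\gamma=m_{21}/m_{12}.
\]
Put $z_4=\lambda z_1$. Then $M$ has the coordinates $(\lambda z_1\alpha(B),\,\beta(B)/z_1,\,\lambda\gamma(B))$, and the inverse of $B'$ has the coordinates $(-\beta(B'),\,-\alpha(B'),\,\gamma(B'))$. Taking the three differences and multiplying the second by $z_1$, we turn \eqref{eq:loop} into
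\begin{equation}\label{eq:local}
\lambda z_1\alpha(B)+\beta(B')=0,\qquad
\beta(B)+z_1\alpha(B')=0,\qquad
\lambda\gamma(B)-\gamma(B')=0 .
\end{equation}
These are six complex equations $\Psi_1=\dots=\Psi_6=0$. They extend to $z_1=0$, where they become
\begin{equation}\label{eq:bond}
\beta(B)=0,\qquad\beta(B')=0,\qquad\lambda\gamma(B)=\gamma(B').
\end{equation}

\smallskip\noindent
{\it Claim:} for general $A$, the system \eqref{eq:bond} has at least four non-degenerate solutions $(\lambda,z_2,z_3,z_5,z_6,z_7)\in(\bC^*)^6$.

\smallskip\noindent
{\it Proof of the claim.} The set of $A$ with this property is constructible and open in the Euclidean topology, so one example is enough. We regard matrices as fractional linear transformations of a variable $\xi$, so that $D(z)\xi=z\xi$ and $1/B(\xi)=(\gamma\xi+\beta)/(\alpha\xi+1)$. Thus $\beta(B)$ is the value of $1/B$ at $\xi=0$, and $\gamma(B)$ is congruent modulo $\beta(B)$ to its derivative there. The same holds for $B'$. Take
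\[
A_1(\xi)=A_4(\xi)=\frac1{\xi-1},\qquad A_3(\xi)=A_7(\xi)=\xi+1,
\]
\[
A_2(\xi)=A_5(\xi)=A_6(\xi)=N(\xi):=\frac{\xi-\e}{1-\e\xi}=\xi+\e(\xi^2-1).
\]
We then have
\[
1/B=z_2N(z_3(\xi+1))-1,\qquad 1/B'=z_5N\bigl(z_6N(z_7(\xi+1))\bigr)-1 .
\]
With $x=z_7$ and $y=z_6z_7$, the first two equations of \eqref{eq:bond} become
\[
z_2z_3=1,\qquad z_3^2=1,\qquad z_5y=1,\qquad x-\frac1x+y-\frac1y=0 .
\]
Modulo these, the third one is $\lambda(1+2\e z_3)=1+2\e(x+y)$, that is, $\lambda=1$ and $x+y=z_3$. Since $x+y\neq0$, the last displayed equation reduces to $xy=1$. So $z_3=\pm1$, and $x,y$ are the two distinct roots of $\xi^2-z_3\xi+1$, in either order. These are four simple solutions, and the claim follows.

\smallskip
By the implicit function theorem, each such solution extends to a disc of solutions of \eqref{eq:local} with coordinate $z_1$. The centres of these discs are four distinct points of $\overline C_A$, at which the $z_j$ behave as stated.

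It remains to find the order of $\omega$. Along such a disc $B'$ tends to an element of $G$, and $M$ tends to its inverse. Near this limit in $G\times G$, the submanifold $\{MB'=1\}$ has two systems of local equations: the local coordinates of $MB'$ centred at 1, and the six complex differences of coordinates used above. Along the submanifold their differentials are related by an invertible holomorphic matrix. In forming \eqref{eq:local} we multiplied one $\bD$-valued difference, hence \emph{two} complex ones, by $z_1$. Therefore, at the points of the punctured disc,
\[
P^*\Omega=U\,z_1^{-2}\,d\Psi_1\wedge\dots\wedge d\Psi_6,
\]
where $U$ is holomorphic and non-zero at the centre. Up to another such factor, the right-hand side of \eqref{eq:omega} is
\[
z_1^{-1}\,dz_1\wedge d\lambda\wedge dz_2\wedge dz_3\wedge dz_5\wedge dz_6\wedge dz_7 .
\]
The Jacobian of the $\Psi_i$ in the last six variables does not vanish at the centre. We conclude that $\omega$ is a unit times $z_1\,dz_1$.
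\end{proof}

\subsection{Proof of Theorem \ref{t:genus}}
There are seven pairs $\{j,j+3\}$ of indices modulo 7, and four ways of assigning the values $0$ or $\infty$ to $z_j$ and $z_{j+3}$. By Remark \ref{r:sym}, Lemma \ref{l:bonds} provides four bonds for each of these 28 choices. At each of them exactly the two chosen coordinates are zero or infinite, so the 112 points obtained are distinct.

A given index $j$ belongs to two pairs. Hence $2\cdot2\cdot4=16$ of our points are zeros of $z_j$, and 16 are poles. By Lemma \ref{l:irr}, the function $z_j$ has degree 16 and has no further zeros or poles. We have therefore found all the points of $\overline C_A\setminus C_A$. The form $\omega$ has a simple zero at each of them, and no other zeros or poles. It follows that $2g-2=112$, and so $g=57$. \qed

\subsection{Proof of Theorem \ref{t:main}, second part}
Proposition \ref{p:twenty}(a) and Remark \ref{r:persist} give $N_6(7)\ge20$. By the same remark, the upper bound need only be proved for general $A\in\SE(3)^7$. Complex conjugation of the angles, that is $z_j\mapsto1/\bar z_j$, defines an anti-holomorphic involution of $\overline C_A$. It exchanges the zeros and the poles of each $z_j$, so its fixed locus is exactly the real fibre. By Theorem \ref{t:genus} and Harnack's inequality, this fibre has at most 58 components. This proves (b).

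By (c) we now have $N_3(n)\ge6$ for all $n\ge4$ and $N_6(n)\ge20$ for all $n\ge7$. By Remark \ref{r:persist}, the arms and values which exceed Burdick's bound form open sets. \qed

\medskip
The arm of \S\ref{ss:twenty} has a spherical wrist, meaning that its last three axes are concurrent. For such arms the upper bound can be lowered.

\begin{corollary}\label{c:wrist}
For spatial arms with seven joints and a spherical wrist, the largest number of self-motion manifolds lies between $20$ and $26$.
\end{corollary}

\begin{proof}
Only the upper bound needs a proof. We perturb the directions of the last three axes and the regular value $T$, keeping the common point $w$. After shifting the origin of $\theta_6$, we may assume that $\la a_5,R_6a_7\ra=c+s\cos\theta_6$ with $s>0$ and $|c|+s<1$. We may also assume that $Tw$ is a regular value of the regional arm formed by the first four axes and the point $w$. Its fibre $\Gamma$ consists of at most six circles, by Theorem \ref{t:main}(a).

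By \eqref{eq:wrist}, the fibre $F^{-1}(T)$ is given in $\Gamma\times\bT$ by an equation $\cos\theta_6=h$, for a smooth function $h$ on $\Gamma$. Regularity means that $dh\ne0$ wherever $h=\pm1$. So $\{|h|\le1\}$ consists of whole circles of $\Gamma$, each carrying two components, and of arcs, each carrying one. The ends of the arcs are non-degenerate solutions of the two problems with six joints obtained by freezing $\theta_6$ at $0$ or at $\pi$. By Theorem \ref{t:16} there are at most 32 ends, hence at most 16 arcs. If there is no arc we get at most 12 components. Otherwise at most five whole circles remain, and we get at most $16+2\cdot5=26$.
\end{proof}

\begin{thebibliography}{MMMM}

\bibitem[BS]{BS}
C.S. Borcea, I. Streinu, \emph{Extremal configurations of hinge structures}, arXiv:0812.1375.

\bibitem[Bu]{Bu}
J.W. Burdick, \emph{On the inverse kinematics of redundant manipulators: characterization of the self-motion manifolds}, Proc. IEEE International Conference on Robotics and Automation (1989), 264--270.

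\bibitem[CSST]{CSST}
T. Cohn, S. Shaw, M. Simchowitz, R. Tedrake, \emph{Constrained bimanual planning with analytic inverse kinematics}, arXiv:2309.08770.

\bibitem[CTAT]{CTAT}
T. Cohn, L. Tang, A. Amice, R. Tedrake, \emph{A framework for combining optimization-based and analytic inverse kinematics}, arXiv:2602.05092.

\bibitem[GH]{GH}
B.H. Gross, J. Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 157--182.

\bibitem[HLSS]{HLSS}
G. Heged\"us, Z. Li, J. Schicho, H.-P. Schr\"ocker, \emph{The theory of bonds II: closed 6R linkages with maximal genus}, J. Symbolic Comput. 68 (2015), 167--180.

\bibitem[HSS]{HSS}
G. Heged\"us, J. Schicho, H.-P. Schr\"ocker, \emph{The theory of bonds: a new method for the analysis of linkages}, Mech. Mach. Theory 70 (2013), 407--424.

\bibitem[KM]{KM}
M. Kapovich, J.J. Millson, \emph{On the moduli space of a spherical polygonal linkage}, Canad. Math. Bull. 42 (1999), 307--320.

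\bibitem[LL]{LL}
H.-Y. Lee, C.-G. Liang, \emph{Displacement analysis of the general spatial 7-link 7R mechanism}, Mech. Mach. Theory 23 (1988), 219--226.

\bibitem[MD]{MD}
R. Manseur, K.L. Doty, \emph{A robot manipulator with 16 real inverse kinematic solution sets}, Internat. J. Robotics Res. 8 (1989), no. 5, 75--79.

\bibitem[Mi]{Mi}
J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem[Pi]{Pi}
D.L. Pieper, \emph{The kinematics of manipulators under computer control}, Ph.D. thesis, Stanford University, 1968.

\bibitem[Pr]{Pr}
E.J.F. Primrose, \emph{On the input-output equation of the general 7R-mechanism}, Mech. Mach. Theory 21 (1986), 509--510.

\bibitem[RR]{RR}
M. Raghavan, B. Roth, \emph{Inverse kinematics of the general 6R manipulator and related linkages}, J. Mech. Design 115 (1993), 502--508.

\end{thebibliography}
\end{document}
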